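# Sparse splines for inverse problems with Hessian–Schatten and higher order total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sparse representer theorem, up to a factor $1+\varepsilon$, for the Hessian–Schatten total variation. For any $N$ points in the plane there is a subdivision into at most $C\varepsilon^{-\kappa}N$ convex cells on which all data can be interpolated by a continuous piecewise linear function with at most $1+\varepsilon$ times the least possible variation. The constants $C$ and $\kappa$ are absolute. We obtain this for the total variation of every order $m$ in every dimension, with splines of degree $m-1$ and maximal smoothness. The measurements are local averages or, if $m\ge d$, point values. Along the way we extend to all orders the density theorem of Ambrosio, Brena and Conti. We also show that cut cones are exposed points for the $1$-Hessian–Schatten variation, as they asked.

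## Introduction

Suppose that a function on $\mathbb R^d$ has to be recovered from $N$ measurements $\nu(f)=(\nu_1(f),\dots,\nu_N(f))$. A common approach is to minimize
$$\mathcal E(\nu(f))+\mathcal R(f).\tag{0.1}$$
We make the following choices.

- The regularizer $\mathcal R(f)$ is the total variation of the measure $D^mf$, computed with the nuclear norm of symmetric tensors. For $m=2$ it is the $1$-Hessian–Schatten variation of [ACU, AABU, ABC].
- The measurements are averages over disjoint sets of bounded eccentricity, such as pixels, or point values when $m\ge d$. Their positions and sizes are arbitrary.
- The loss $\mathcal E:\mathbb R^N\to[0,\infty]$ is arbitrary, so exact interpolation is included.

On the line, under mild assumptions, (0.1) is solved by a spline with at most $N$ knots. This is the representer theorem of Fisher and Jerome [FJ], see also [UFW]. It has multivariate versions for regularizers built on a scalar operator [UFW, PN]. The Hessian–Schatten variation was proposed as a local, rotation invariant regularizer that favours continuous piecewise linear (CPWL) functions with few pieces. In practice it is minimized over CPWL functions on a fixed mesh [CAU, PGU].

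The abstract theorems of [B+, BC] express solutions through extremal points of the ball $\{\mathcal R\le1\}$. However, Ambrosio, Brena and Conti [ABC] found extremal points that are not CPWL. They also proved that CPWL functions are dense in energy, after the planar case had been settled in [AABU]. Density gives no bound on the number of pieces in terms of $N$. This leaves three questions.

i) *Is (0.1) almost solved by a spline whose number of pieces is proportional to $N$?* Our main result, Theorem 3.2, says that it is. There is a subdivision of $\mathbb R^d$ into at most $C\varepsilon^{-\kappa}N$ convex polyhedra such that every $f$ can be replaced by a spline $g$ on this subdivision with
$$\nu(g)=\nu(f),\qquad \mathcal R(g)\le(1+\varepsilon)\mathcal R(f).$$
The subdivision depends neither on the observed values nor on the loss. No separation of the measurements is assumed. To our knowledge, no bound depending only on $N$ and $\varepsilon$ was known, even for $d=m=2$.

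ii) *Are splines dense in energy for every order?* Point data in dimension $d\ge3$ require $m\ge3$, which the triangulations of [ABC] do not cover. Section 2 gives a positive, quantitative answer.

iii) *How far can such a theorem go?* In Section 4 we show that the growth in $N$ is optimal and that no other rotation invariant tensor norm can be used. We also show that a single smooth measurement can force every solution to be a cut cone. This answers the question on exposed points in [ABC] for the $1$-Schatten norm.

We work on the whole space, and we do not determine the best exponent $\kappa$. We now outline the two main proofs.

### Density of splines

As in [AABU, ABC], we freeze the highest derivative on small cubes and pay a small error near their boundaries. The construction inside the cubes is different, and needs no gluing of meshes.

**Part 1** is Section 2.1. For each normal direction, we record the total jump of a compactly supported spline across the hyperplanes with that normal. This is an analogue of Hadwiger's translation invariants of polytopes [H]. The recorded numbers form a linear relation among the tensors $\xi^{\otimes m}$. A computation with one simplex spline shows that every relation among rational directions occurs.

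**Part 2** is Section 2.2. A box spline approximation has its jumps in fixed directions, so its energy is too large. We add a dense periodic array of copies of a spline from Part 1. The array almost cancels these jumps and creates new ones in almost optimal directions.

**Part 3** is Section 2.3, where this is done at a resolution that varies from point to point.

### Sparse solutions of the minimization problem

The resolution must follow the distance to the measurements, and the number of scales involved is not bounded in terms of $N$. Section 3 removes the superfluous scales in two steps.

**Step 1.** In a long annulus free of data, we cut the function into pieces that each occupy few scales. Dilations that preserve the energy then move all the pieces to one scale. The function becomes a polynomial on most of the annulus.

**Step 2.** The remaining region has size proportional to $N$ for the natural scale invariant measure. Counts of this kind are familiar from computational geometry [BEG, CK] and from Whitney's extension problem [F, FIL].

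## 1. Preliminaries

Throughout, $d\ge2$ and $m\ge1$, and $\mathcal P$ is the space of polynomials of degree less than $m$. Unless stated otherwise, $C$ denotes constants depending only on $d$ and $m$. The integer $M$, which plays the role of $1/\varepsilon$, is always larger than a suitable such constant.

### 1.1. Total variation of order $m$

The nuclear norm of a symmetric $m$-tensor is
$$|H|:=\min\Big\{\sum_j|c_j||\xi_j|^m:\ H=\sum_jc_j\xi_j^{\otimes m}\Big\}.$$
For $m=2$ it is the $1$-Schatten norm. Let $BV^m$ be the space of $f\in L^1_{\rm loc}(\mathbb R^d)$ for which $D^mf$ is a finite measure. We write $|D^mf|$ for its variation with respect to this norm, and $\mathcal R(f):=|D^mf|(\mathbb R^d)$.

We use the following standard facts. The variation on an open set is lower semicontinuous under $L^1_{\rm loc}$ convergence. The measure $|D^mf|$ has no atoms. If $m\ge d$, then $f$ has a continuous representative (see [RS]), which we always choose.

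If $U$ is a ball of radius $r$, or an annulus with radii $r,2r$ or $r,4r$, there is $P\in\mathcal P$ with
$$\sum_{k<m}r^{k-m}\int_U|\nabla^k(f-P)|\le C|D^mf|(U).\tag{1.1}$$
If $f$ is supported in a ball of radius $r$, then
$$\|f\|_{L^1}\le Cr^m\mathcal R(f),\qquad\text{and}\qquad \|f\|_{L^\infty}\le Cr^{m-d}\mathcal R(f)\ \text{ if }m\ge d.\tag{1.2}$$

Fix $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$, and set $\phi_r:=\phi(\cdot/r)$. Let $P_r$ be the polynomial in (1.1) for $U=\{r<|x|<2r\}$. By the Leibniz rule,
$$\big|D^m(\phi_r(f-P_r))-\phi_rD^mf\big|(\mathbb R^d)\le C|D^mf|(\{r<|x|<2r\}).\tag{1.3}$$

### 1.2. Splines

**Definition 1.1.** A *subdivision* is a finite family $\mathcal T$ of closed convex polyhedra, possibly unbounded, that cover $\mathbb R^d$ and have disjoint nonempty interiors. The space $\mathcal S(\mathcal T)$ consists of the $g\in BV^m$ that agree with an element of $\mathcal P$ in the interior of each cell. Such functions are called *splines*.

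For $m\ge2$ splines are of class $C^{m-2}$, and for $m=2$ they are CPWL. On a hyperplane with normal $\xi$, the density of $D^mg$ is symmetric and of the form $J\otimes\xi$. It is therefore a multiple of $\xi^{\otimes m}$.

Let $\Xi$ contain one vector from each pair $\pm\xi$ of primitive vectors in $\mathbb Z^d$. Let $V$ be the real vector space generated by symbols $[\xi]$, $\xi\in\mathbb Z^d$, subject to $[n\xi]=n^m[\xi]$ for $n\in\mathbb Z$. Each $c\in V$ is uniquely a finite sum $\sum_{\xi\in\Xi}c_\xi[\xi]$, and we set
$$\|c\|:=\sum_\xi|c_\xi||\xi|^m,\qquad \mathsf t(c):=\sum_\xi c_\xi\,\xi^{\otimes m}.$$
The *height* of $c$ is the largest $|\xi|$ with $c_\xi\neq0$.

For a $(d-1)$-simplex $\Pi$ with vertices in $\mathbb Z^d$, let $\xi_\Pi\in\Xi$ be its normal and $\mathsf u_\Pi$ its uniform probability measure.

**Definition 1.2.** A *lattice spline* is a compactly supported $\beta\in BV^m$ such that $D^m\beta$ is a finite sum
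$$D^m\beta=\sum_\Pi a_\Pi\,\xi_\Pi^{\otimes m}\,\mathsf u_\Pi.\tag{1.4}$$
Its *invariant* is $I(\beta):=\sum_\Pi a_\Pi[\xi_\Pi]\in V$. It has *radius* at most $R$ and *weight* at most $W$ if (1.4) holds with all $\Pi\subseteq\overline B_R$ and $\sum_\Pi|a_\Pi||\xi_\Pi|^m\le W$.

The invariant is well defined and linear, since $I(\beta)_\xi\,\xi^{\otimes m}=D^m\beta(\{\xi\cdot x\in\mathbb Z\})$. Moreover $\mathsf t(I(\beta))=D^m\beta(\mathbb R^d)=0$. If the radius is at most $R$, then $\beta$ is supported in $\overline B_R$ and $|\xi_\Pi|\le CR^{d-1}$.

The next lemma is the classical construction of multivariate B-splines [Mi, BHR].

**Lemma 1.3.** *Let $\Delta$ be a convex polytope of dimension $d+k-1$, with $k\ge0$. Consider an affine map to $\mathbb R^d$ that sends the vertices of $\Delta$ to $\mathbb Z^d$ and is injective on each face of dimension at most $d$. Let $\beta$ be the image of Lebesgue measure on $\Delta$. Then the partial derivatives of $\beta$ of order $k$ are linear combinations of measures $\mathsf u_\Pi$, with each $\Pi$ in the image of a $(d-1)$-face. If $k=m$, then $\beta$ is a lattice spline.*

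*Proof.* On a face of dimension at least $d$, every vector of $\mathbb R^d$ lifts to a tangent vector. By the divergence theorem, a derivative of the image measure of this face is a combination of the image measures of its facets. We iterate $k$ times and triangulate the resulting polytopes without adding vertices. If $k=m$, we project each tensor coefficient orthogonally onto $\mathbb R\xi_\Pi^{\otimes m}$. This does not change the sum, by the remark after Definition 1.1. ∎

For $\xi\in\Xi$, let $\mathfrak h_\xi$ be the multiple of area measure on $\{\xi\cdot x\in\mathbb Z\}$ that has mass $1$ on $[0,1)^d$. Let $w_1,\dots,w_{d-1}\in\mathbb Z^d\cap\xi^\perp$ be independent, and let $\mathsf u$ be the uniform probability measure on the parallelepiped that they span. Then
$$\sum_{k\in\mathbb Z^d}\mathsf u(\cdot-k)=\mathfrak h_\xi.\tag{1.5}$$
Indeed, $t\mapsto\sum_it_iw_i$ is a homomorphism of $\mathbb R^{d-1}/\mathbb Z^{d-1}$ onto the torus $\{\xi\cdot x\in\mathbb Z\}/\mathbb Z^d$, so it preserves Haar measure.

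### 1.3. Approximation by box splines

Let $z_i:=(1,i,\dots,i^{d-1})$ for $1\le i\le m+d-1$, and fix a prime $p>m+d-1$. Any $d$ of these vectors are independent, also modulo $p$. The box spline $\mathsf B$ is the image of Lebesgue measure on $[0,1]^{m+d-1}$ under $t\mapsto\sum_it_iz_i$. It is a lattice spline by Lemma 1.3.

**Lemma 1.4.** *There is a finitely supported measure $\varpi$ such that the operator*
$$QF:=\sum_{k\in\mathbb Z^d}(\varpi*F)(k)\,\mathsf B(\cdot-k)$$
*and its rescalings $Q_j$ to the lattices $p^{-j}\mathbb Z^d$ have the following properties.*

*i) $Q_jP=P$ for $P\in\mathcal P$.*

*ii) We have $Q_jF-Q_{j-1}F=\sum_{z\in p^{-j}\mathbb Z^d}\lambda_{j,z}(F)\,\mathsf B(p^j(\cdot-z))$. Here $\lambda_{j,z}$ is a measure of total variation at most $C$, supported in $B_{Cp^{-j}}(z)$, that annihilates $\mathcal P$.*

*iii) Let $q$ be a polynomial of degree at most $m$, and $H:=\nabla^mq$. Then $D^mQq=\sum_\xi c^0_\xi\,\xi^{\otimes m}\mathfrak h_\xi$, where $c^0\in V$ has height at most $C$, $\|c^0\|\le C|H|$ and $\mathsf t(c^0)=H$.*

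*Proof.* The first two items are standard, see [BHR]; we recall the arguments.

i) A nonzero integer vector is orthogonal to at most $d-1$ of the $z_i$. Hence $\widehat{\mathsf B}$ vanishes to order $m$ on $2\pi\mathbb Z^d\setminus\{0\}$. Poisson summation gives
$$\sum_kP(k)\mathsf B(\cdot-k)=\mathsf B*P\qquad\text{for }P\in\mathcal P.\tag{1.6}$$
Convolution with $\mathsf B$ is an automorphism of $\mathcal P$. Its inverse is a polynomial in difference operators, and this defines $\varpi$.

ii) Dividing each segment $[0,z_i]$ into $p$ parts gives $\mathsf B=\sum_ka(k)\mathsf B(p\,\cdot-k)$, where
$$\sum_ka(k)e^{-\mathrm ik\cdot\omega}=p^{1-m}\prod_i\sum_{t=0}^{p-1}e^{-\mathrm itz_i\cdot\omega}.$$
By independence modulo $p$, this vanishes to order $m$ at $2\pi l/p$ for $l\in\mathbb Z^d\setminus p\mathbb Z^d$. Expanding the indicator of $p\mathbb Z^d$ in characters, we find that $c\mapsto\sum_ka(\cdot-pk)c(k)$ maps $\mathcal P$ into $\mathcal P$.

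Use this refinement to expand $Q_{j-1}F$ at level $j$, and let $\lambda_{j,z}(F)$ be the difference of the coefficients. For $F\in\mathcal P$, the function $z\mapsto\lambda_{j,z}(F)$ belongs to $\mathcal P$. It vanishes by i) and (1.6).

iii) We have $D^mQq=\sum_\xi\xi^{\otimes m}J_\xi$ with scalar measures $J_\xi$, where $\xi$ runs over the normals to the sets $Z$ of $d-1$ vectors $z_i$. Fix $Z$ and differentiate along the $m$ vectors outside $Z$. Every other normal is orthogonal to one of these vectors, so we obtain $\prod_{z_i\notin Z}(z_i\cdot\xi)\,J_\xi$.

On the other hand, each such derivative removes one segment from $\mathsf B$ and takes the corresponding difference of the coefficients. By (1.5) the result is $\big(\prod_{z_i\notin Z}\partial_{z_i}q\big)\mathfrak h_\xi$. This gives the formula and the bounds. Finally, $Qq-q$ is periodic by i). Thus $D^m(Qq-q)$ has mean zero, which says that $\mathsf t(c^0)=H$. ∎

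## 2. Density of splines

The main result of this section approximates a function by a spline at a prescribed local scale $\varrho$. A *$p$-adic cube* is a set $p^{-j}(k+[0,1]^d)$ with $j\in\mathbb Z$ and $k\in\mathbb Z^d$. We write $\ell(T)$ for the side of a cube $T$ and $|T|$ for its volume.

**Theorem 2.1.** *Let $\varrho$ be a $1$-Lipschitz function on $\mathbb R^d$ with $0<\inf\varrho\le\sup\varrho<\infty$. There is a tiling of $\mathbb R^d$ by $p$-adic cubes $T$, with $M^{-C}\varrho\le\ell(T)\le\varrho/M$ on $T$, and for each $T$ there is a family of at most $M^C$ hyperplanes, with the following property. For every $f\in BV^m$ there is $g\in BV^m$ such that:*

*i) in the interior of each $T$, the measure $D^mg$ is concentrated on the hyperplanes associated with $T$;*

*ii) $\mathcal R(g)\le(1+C/M)\mathcal R(f)$ and $\int\varrho^{-m}|g-f|\le C\mathcal R(f)/M$;*

*iii) if $f$ agrees with an element of $\mathcal P$ on $B_{\varrho(x)/2}(x)$, then $g=f$ on $B_{\varrho(x)/4}(x)$.*

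The proof is given in Section 2.3. We first record a consequence, which for $m=2$ is the density theorem of [ABC] on the whole space.

**Corollary 2.2.** *For every $f\in BV^m$ there are splines $g_n\to f$ in $L^1_{\rm loc}$ with $\mathcal R(g_n)\to\mathcal R(f)$.*

*Proof.* By (1.3), the functions $P_r+\phi_r(f-P_r)$ converge to $f$ locally and in energy as $r\to\infty$. Apply Theorem 2.1 to them with $\varrho=1$ and $M\to\infty$. By i) and iii), the approximations are splines on finite subdivisions. Conclude by ii), a diagonal argument and lower semicontinuity. ∎

### 2.1. Invariants of lattice splines

Every invariant lies in the kernel of $\mathsf t$. We prove the converse, starting from one example.

**Lemma 2.3.** *Let $\xi_n:=e_2-ne_1$. There is a lattice spline with invariant*
$$\sum_{n=0}^{2m}(-1)^n\binom{2m}{n}[\xi_{n+3}].$$

*Proof.* Let $v_i:=(i,i^2,\dots,i^d)$ for $1\le i\le m+2$. Let $\Sigma$ be the standard $(m+1)$-simplex, with barycentric coordinates $t_i$. Define $\beta$ as the image of Lebesgue measure on $\Sigma\times[0,1]^{d-2}$ under
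$$(t,s)\mapsto\sum_it_iv_i+\sum_{k=3}^ds_ke_k.$$

A $d$-face involves $r+1\ge3$ of the points $v_i$ and $d-r$ of the vectors $e_k$. Injectivity on this face amounts to the nonvanishing of a generalized Vandermonde determinant with distinct positive nodes. Such determinants never vanish, so $\beta$ is a lattice spline by Lemma 1.3.

For $k\ge3$ we have $\partial_k\beta=\beta'-\beta'(\cdot-e_k)$, where $\beta'$ is defined in the same way without the segment $[0,e_k]$. Apply Lemma 1.3 to the derivatives of $\beta'$ of order $m-1$. It shows that $\partial_k^m\beta$ has total mass zero on each set $\{\xi\cdot x\in\mathbb Z\}$. Hence $I(\beta)_\xi=0$ whenever $\xi\cdot e_k\ne0$.

A $(d-1)$-face that omits some $e_k$ has image transversal to $e_k$. Every other $(d-1)$-face is spanned by $e_3,\dots,e_d$ and an edge $[v_i,v_j]$, so it has normal $\xi_{i+j}$. Therefore $I(\beta)=\sum_nc_n[\xi_n]$.

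To compute $c_n$, let $\sigma$ be the image of $\partial_2^m\beta$ under $x\mapsto\xi_n\cdot x$. Since $\xi_n\cdot e_2=1$, the number $c_n$ is the sum of the atoms of $\sigma$. Put $y_i:=\xi_n\cdot v_i=i^2-ni$. The Hermite–Genocchi formula for divided differences gives, for smooth $\varphi$,
$$\int\varphi'\,d\sigma=(-1)^m\int\varphi^{(m+1)}(\xi_n\cdot x)\beta(x)\,dx=(-1)^m[y_1,\dots,y_{m+2}]\varphi.$$

The terms of the divided difference that involve values of $\varphi$ have coefficients summing to zero. They contribute an absolutely continuous part to $\sigma$. The atoms come from the double nodes $y_i=y_j$, that is, from the pairs $i<j$ with $i+j=n$. The coefficient of $\varphi'(y_i)$ is $\prod_{k\ne i,j}(y_i-y_k)^{-1}$, and $y_i-y_k=-(i-k)(j-k)$. With $w_i:=\prod_{k\ne i}(i-k)^{-1}$ we obtain
$$c_n=\sum_{\substack{i<j\\ i+j=n}}\ \prod_{k\ne i,j}\frac1{(i-k)(j-k)}=-\sum_{\substack{i<j\\ i+j=n}}(i-j)^2w_iw_j.$$
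Now $w(z):=\sum_iw_iz^i=z(z-1)^{m+1}/(m+1)!$. Writing $\vartheta:=z\,d/dz$, we find
$$\sum_nc_nz^n=(\vartheta w)^2-w\,\vartheta^2w=-w^2\,\vartheta^2\log w=\frac{m+1}{((m+1)!)^2}\,z^3(z-1)^{2m}.$$
A multiple of $\beta$ has the required invariant. ∎

**Proposition 2.4.** *There is an integer $a=a(d,m)$ with the following property. If $c\in V$ has height at most $M$ and $\mathsf t(c)=0$, then $c=I(\beta)$ for a lattice spline of radius at most $M^a$ and weight at most $M^a\|c\|$.*

*Proof.* **Step 1**: differences. For $\eta,\zeta\in\mathbb Z^d$ of length at most $CM$, we claim that
$$\sum_{n=0}^{2m}(-1)^n\binom{2m}{n}[\eta+n\zeta]\tag{2.1}$$
is the invariant of a lattice spline with radius and weight at most $M^C$.

If $\eta$ and $\zeta$ are dependent, (2.1) is a difference of order $2m$ of a polynomial of degree at most $m$, so it is zero. Otherwise choose an invertible integer matrix $S$, with entries bounded by $CM$, such that $S^te_1=-\zeta$ and $S^te_2=\eta-3\zeta$. Let $J:=|\det S|$, and let $\beta_0$ be given by Lemma 2.3, with representation (1.4). The function $x\mapsto J^{m+1-d}\beta_0(Sx/J)$ has $m$-th derivative
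$$\sum_\Pi a_\Pi\,(S^t\xi_\Pi)^{\otimes m}\,\mathsf u_{JS^{-1}\Pi}.$$
The matrix $JS^{-1}$ has integer entries bounded by $M^C$, which proves the claim.

**Step 2**: every relation occurs. Let $\ell_\alpha$ be the tensor product Lagrange polynomials of the grid $\{0,\dots,2m-1\}^d$. Apply Newton's interpolation formula with remainder in one variable after the other. For $|\xi|\le M$, it writes
$$[\xi]-\sum_\alpha\ell_\alpha(\xi)[\alpha]\tag{2.2}$$
as a combination of at most $M^C$ differences (2.1), with coefficients bounded by $M^C$. In these differences $\zeta$ is a coordinate vector and $|\eta|\le CM$.

Let $V_0\subseteq V$ be the subspace of all invariants. Since $M$ is arbitrary, $\xi\mapsto[\xi]+V_0$ is a polynomial map on $\mathbb Z^d$. It is homogeneous of degree $m$, so it is a linear function of $\xi^{\otimes m}$. It follows that $\ker\mathsf t\subseteq V_0$.

**Step 3**: the bounds. Given $c$, use (2.2) and Step 1 to subtract the invariant of a lattice spline of radius at most $M^C$ and weight at most $M^C\|c\|$. The remainder has norm at most $M^C\|c\|$ and lies in $\ker\mathsf t\cap\operatorname{span}\{[\alpha]\}$. This is a fixed finite dimensional space. By Step 2, a basis of it is realized by fixed lattice splines. ∎

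### 2.2. Construction of the corrector

**Lemma 2.5.** *There is an integer $b=b(d,m)\ge1$ with the following property. Let $q$ be a polynomial of degree at most $m$, let $H:=\nabla^mq$, and let $T:=[0,\Lambda]^d$ with $\Lambda\ge M^b$ an integer. Then there is a lattice spline $\psi$, supported in the interior of $T$ and with normals of length at most $M^b$, such that*
$$|D^m(Qq+\psi)|(T)\le(1+C/M)|T||H|,\qquad \|\psi\|_{L^1}\le C\ell(T)^m|T||H|.$$

*Proof.* The directions of the integer vectors of length at most $M$ are $C/M$-dense in the sphere. Round the directions in an optimal decomposition of $H$. The error has norm at most $C|H|/M$, and we expand it in a fixed basis of tensors $\xi^{\otimes m}$ with $\xi\in\Xi$. This gives $c^*\in V$ of height at most $M$ with
$$\mathsf t(c^*)=H,\qquad\|c^*\|\le(1+C/M)|H|.$$

Let $c^0$ be as in Lemma 1.4. By Proposition 2.4 there is $\beta$ with $I(\beta)=c^*-c^0$, radius at most $M^a$ and weight at most $W:=CM^a|H|$. Set $L:=M^{a+1}$ and $\beta_L:=L^{m-d}\beta(\cdot/L)$. Then
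$$D^m\beta_L=\sum_\Pi a_\Pi\,\xi_\Pi^{\otimes m}\,\mathsf u_{L\Pi}.$$

Let $\mathsf u$ be the uniform probability measure on the parallelepiped spanned by the edges of $\Pi$ at one vertex. The measures $\mathsf u_{L\Pi}$ and $\mathsf u_{L\Pi}*\mathsf u$ differ by at most $C/L$ in total variation. By affine invariance, $C$ does not depend on $\Pi$. By (1.5), the integer translates of the second measure add up to $\mathfrak h_{\xi_\Pi}$.

Consequently, if $\Psi:=\sum_{k\in\mathbb Z^d}\beta_L(\cdot-k)$, the periodic measure $D^m(Qq+\Psi)$ differs from $\sum_\xi c^*_\xi\,\xi^{\otimes m}\mathfrak h_\xi$ by at most $CW/L$ per period. Its variation per period is thus at most $(1+C/M)|H|$.

Define $\psi$ by keeping only the terms of $\Psi$ with $\operatorname{dist}(k,\mathbb R^d\setminus T)>LM^a$. Then $\psi=\Psi$ at the points of $T$ whose distance from $\partial T$ exceeds $2LM^a$. The rest of $T$ is covered by $CLM^a\Lambda^{d-1}$ periods. On each of them the variation of $D^m(Qq+\psi)$ is at most $W+C|H|$.

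The first estimate follows if $b\ge3a+2$. It implies $\mathcal R(\psi)\le C|T||H|$, and (1.2) gives the second. The normals have length at most $CM^{a(d-1)}$, so it remains to take $b$ large enough. ∎

### 2.3. Proof of the main result

*Proof of Theorem 2.1.* Set $\Gamma:=M^{d+m+1}$, $\delta:=1/(M\Gamma)$ and $r(x):=\delta\varrho(x)$.

**Step 1**: smoothing. Choose $\omega\in C_c^\infty(B_1)$ with
$$\omega*P=P\ \text{ for }P\in\mathcal P,\qquad\|\omega\|_{L^1}\le1+C/M,\qquad\|\omega\|_{C^{m+1}}\le C\Gamma.$$
To obtain it, take a nonnegative mollifier of radius $1/M$. Its moments of positive order are $O(1/M)$, and we cancel those of order less than $m$ with multiples of fixed test functions.

Let $(\chi_n)_{n\in\mathbb Z}$ be a smooth partition of unity with $\chi_n$ supported in $\{2^{n-2}\le\varrho\le2^{n+2}\}$ and $|\nabla^k\chi_n|\le C2^{-nk}$ for $k\le m+1$. Let $f_n$ be the convolution of $f$ with $\omega$ rescaled to radius $\delta2^n$, and put
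$$F:=\sum_n\chi_nf_n,\qquad\theta(x):=r(x)^{-d}|D^mf|(B_{4r(x)}(x)).$$
Fubini's theorem gives $\int\theta\le C\mathcal R(f)$. The same holds with radius $8r(x)$ in the definition of $\theta$.

Let $P$ be given by (1.1) on $B_{4r(x)}(x)$. If $x\in\operatorname{supp}\chi_n$ and $k\le m+1$, then
$$|\nabla^k(f_n-P)(x)|\le C\Gamma r(x)^{m-k}\theta(x).$$
We differentiate $F-P=\sum_n\chi_n(f_n-P)$. Each derivative falling on $\chi_n$ gains a factor $\delta$, so
$$\Big|\nabla^mF-\sum_n\chi_n\nabla^mf_n\Big|\le\frac{C\theta}M,\qquad|\nabla^{m+1}F|\le\frac{C\Gamma\theta}r.\tag{2.3}$$

The function $\chi_n$ varies by at most $C\delta$ on balls of radius $\delta2^n$, and only boundedly many $n$ matter near each point. Hence $\sum_n\int\chi_n|\nabla^mf_n|\le(1+C\delta)\|\omega\|_{L^1}\mathcal R(f)$. Applying (1.1) on balls of radius comparable to $\delta2^n$ also gives
$$\int\chi_n|f_n-f|\le C(\delta2^n)^m|D^mf|(\{2^{n-3}\le\varrho\le2^{n+3}\}).$$
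We conclude that
$$\int|\nabla^mF|\le(1+C/M)\mathcal R(f),\qquad\int\varrho^{-m}|F-f|\le C\delta^m\mathcal R(f).\tag{2.4}$$

**Step 2**: the tiling. Take the maximal $p$-adic cubes with $\ell(T)\le\delta^2\min_T\varrho$. They tile $\mathbb R^d$, and $\ell(T)$ is comparable to $\delta^2\varrho$ on the concentric double $2T$.

Let $q_T$ be the Taylor polynomial of $F$ of degree $m$ at the centre of $T$. Put $H_T:=\nabla^mq_T$ and $\theta_T:=\sup_{2T}\theta$. Since $\ell(T)\le C\delta r$, Step 1 gives
$$\sup_{2T}|\nabla^mF-H_T|\le\frac{C\theta_T}M,\qquad\sum_T|T|\theta_T\le C\mathcal R(f),\qquad\sum_T|T||H_T|\le\Big(1+\frac CM\Big)\mathcal R(f).\tag{2.5}$$

**Step 3**: a first spline. We use a hierarchical quasi-interpolant, in the spirit of [SM]. Let $\Lambda$ be the least power of $p$ with $\Lambda\ge M^b$. Define $h_T$ and $j_T$ by $h_T=p^{-j_T}=\ell(T)/\Lambda$. Let $j(z)$ be the largest $j_T$ with $z\in T$. The levels $j_T$ take finitely many values, and we call the least one $j_-$. Set
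$$G:=Q_{j_-}F+\sum_{j>j_-}\ \sum_{\substack{z\in p^{-j}\mathbb Z^d\\ j(z)\ge j}}\lambda_{j,z}(F)\,\mathsf B(p^j(\cdot-z)).$$

Suppose that the support of $\mathsf B(p^j(\cdot-z))$ comes within $h_T$ of $T$. Since $\varrho$ is $1$-Lipschitz,
$$h_T/C-C\delta^2p^{-j}\le p^{-j(z)}\le Ch_T+C\delta^2p^{-j}.$$
Thus the condition $j(z)\ge j$ holds if $j\le j_T-C$ and fails if $j\ge j_T+C$. Near $T$ the coarse levels telescope. What remains is one term $Q_jF$ and some terms of the double sum, all at levels within $C$ of $j_T$.

This has two consequences. First, $G=Q_{j_T}F$ at the points of $T$ whose distance from $\partial T$ exceeds $Ch_T$. Second, let $S\subseteq T$ be a closed cube of the grid $h_T\mathbb Z^d$. Subtracting a Taylor polynomial of degree $m-1$ and using Lemma 1.4, we get
$$|D^mG|(S)+h_T^{d-m}\|G-F\|_{L^\infty(S)}\le Ch_T^d\sup_{2T}|\nabla^mF|.\tag{2.6}$$
The same estimate holds for $Q_{j_T}$ applied to any smooth function.

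On the cubes $S$ far from $\partial T$, we apply this estimate to $Q_{j_T}(F-q_T)$. On the remaining $C\Lambda^{d-1}$ cubes, we apply it to $G$ and $Q_{j_T}q_T$ separately. By (2.5) and $\Lambda\ge M$,
$$|D^m(G-Q_{j_T}q_T)|(T)\le\frac CM|T|(|H_T|+\theta_T).\tag{2.7}$$

**Step 4**: correction. Let $\psi_T$ be given by Lemma 2.5 for $q_T$, after translating and rescaling to the lattice $h_T\mathbb Z^d$. Define $g:=G+\sum_T\psi_T$. By Lemma 2.5, (2.6) and (2.7),
$$|D^mg|(T)\le\Big(1+\frac CM\Big)|T||H_T|+\frac CM|T|\theta_T,\qquad\int_T|g-F|\le C\ell(T)^m|T|(|H_T|+\theta_T).$$
Summing over $T$ and using (2.4) and (2.5) proves ii).

Inside $T$, the measure $D^mg$ is concentrated on the sets $\{\xi\cdot x\in p^{-j}\mathbb Z\}$ with $\xi\in\Xi$, $|\xi|\le M^b$ and $|j-j_T|\le C$. At most $M^C$ of these hyperplanes meet $T$, and they do not depend on $f$. This proves i).

Under the assumption of iii), we have $F=f$ on $B_{\varrho(x)/3}(x)$. On every $T$ that meets $B_{\varrho(x)/4}(x)$ we then have $H_T=0$, $\psi_T=0$ and $G=F$. This proves iii). ∎

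## 3. Sparse solutions of the minimization problem

**Definition 3.1.** Let $\gamma\ge1$. A family $\nu=(\nu_1,\dots,\nu_N)$ is *$\gamma$-admissible* if each $\nu_i$ is one of the following:

- the average over an open set $U_i$ with $B_{r_i/\gamma}(x_i)\subseteq U_i\subseteq B_{r_i}(x_i)$;
- the value at a point $x_i$, which is allowed only if $m\ge d$.

The sets $U_i$ and the evaluation points are required to be pairwise disjoint.

For $d=m=2$, evaluation at any $N$ distinct points is admissible. This is the setting of [ABC, Section 4] on the whole plane.

**Theorem 3.2.** *There are $\kappa=\kappa(d,m)$ and $C=C(d,m,\gamma)$ with the following property. Let $\nu$ be a $\gamma$-admissible family of $N$ measurements, and let $\varepsilon\in(0,1)$. Then there is a subdivision $\mathcal T$ of $\mathbb R^d$ with at most $C\varepsilon^{-\kappa}N$ cells such that, for every $f\in BV^m$, some $g\in\mathcal S(\mathcal T)$ satisfies*
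$$\nu(g)=\nu(f)\qquad\text{and}\qquad\mathcal R(g)\le(1+\varepsilon)\mathcal R(f).$$

The proof is given in Section 3.2. Since the measurements are preserved exactly, the next statement is immediate.

**Corollary 3.3.** *With the same subdivision, every loss $\mathcal E:\mathbb R^N\to[0,\infty]$ satisfies*
$$\inf_{g\in\mathcal S(\mathcal T)}\big(\mathcal E(\nu(g))+\mathcal R(g)\big)\le(1+\varepsilon)\inf_{f\in BV^m}\big(\mathcal E(\nu(f))+\mathcal R(f)\big).$$

**Remark 3.4.** On $\mathcal S(\mathcal T)$ the energy is a weighted sum of absolute values of jumps. For exact interpolation, or for an $\ell^1$ loss, the left-hand side is therefore a linear program with polynomially many variables and constraints in $N$ and $1/\varepsilon$.

Moreover, a planar CPWL function with $k$ pieces is computed by a ReLU network with two hidden layers and $O(k)$ neurons [Z, Theorem 1.1]. Hence, for $d=m=2$, such networks with $O(\varepsilon^{-\kappa}N)$ neurons reach the infimum of (0.1) up to a factor $1+\varepsilon$.

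### 3.1. Auxiliary results

The first lemma makes a function polynomial on most of a long annulus. The difficulty comes from the homogeneous polynomials of degree $m-d$. Cutting them off costs the same at every scale, so this cost cannot be made small. For $d=m=2$ they are the constants, and the cost is the number $4\pi$ of [ABC, Section 4].

**Lemma 3.5.** *Let $\Omega:=\{s<|x|<R\}$, where $0\le s<R\le\infty$, $R\ge2^{2M+2}s$ and $(s,R)\neq(0,\infty)$. For every $f\in BV^m$ there is $u\in BV^m$ such that:*

*i) $u$ is supported in $\Omega$ if $s>0$, and in $B_R$ if $s=0$; in the latter case $u(0)=0$ when $m\ge d$;*

*ii) $f+u$ agrees with an element of $\mathcal P$ on $\{2^{M+1}s<|x|<2^{-2M-1}R\}$;*

*iii) $|D^m(f+u)|(\Omega)\le(1+C/M)|D^mf|(\Omega)$.*

*Proof.* If $R=\infty$, choose $r=2^is$ with $1\le i\le M$ so that $\{r<|x|<2r\}$ carries at most a fraction $1/M$ of $|D^mf|(\Omega)$. By (1.3) we can take $f+u:=P_r+\phi_r(f-P_r)$. From now on $R<\infty$.

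**Step 1**: choice of the cuts. We use a weighted form of De Giorgi's slicing argument. For the integers $n\ge2$ with $t_n:=2^{-n}R>s$, put $\mu_n:=|D^mf|(\{t_n<|x|<4t_n\})$. Then $\sum_n\mu_n\le2|D^mf|(\Omega)$. By averaging, there is $n_0\in\{2,\dots,M+1\}$ with
$$E:=\sum_n2^{-\operatorname{dist}(n,\,n_0+M\mathbb Z)}\mu_n\le\frac CM|D^mf|(\Omega).$$
Let $r_j:=2^{-n_0-jM}R$. Let $J\ge1$ be the last index with $r_J>s$. If $s=0$, we set $J=\infty$ and omit all terms containing $\phi_{r_J}$ below.

For $0\le j<J$ define
$$v_j:=\phi_{r_j}(f-P_{r_j})-\phi_{r_{j+1}}(f-P_{r_{j+1}}),\qquad f_0:=f-\sum_jv_j.$$
The functions $\phi_{r_j}-\phi_{r_{j+1}}$ are nonnegative, vanish outside $\Omega$, and have sum at most $1$. So (1.3) gives
$$|D^mf_0|(\Omega)+\sum_j\mathcal R(v_j)\le|D^mf|(\Omega)+CE.\tag{3.1}$$
The function $v_j$ is supported in $B_{2r_j}$. On $B_{r_{j+1}}$ it equals the polynomial $W_j:=P_{r_{j+1}}-P_{r_j}$.

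**Step 2**: the noncritical degrees. Split $W\in\mathcal P$ as $W^-+W^0+W^+$, according to whether the degree of a monomial is less than, equal to or greater than $m-d$. Set
$$|W|_t:=\sum_\alpha t^{|\alpha|+d-m}|\partial^\alpha W(0)|.$$
Then $\mathcal R(\phi_tW)\le C|W|_t$. For $t\le t'$ we have
$$|W^+|_t\le(t/t')|W^+|_{t'},\qquad|W^-|_{t'}\le(t/t')|W^-|_t.$$
By (1.1), $|P_{t_n}-P_{t_{n-1}}|_{t_n}\le C\mu_n$. Summing these differences between consecutive cuts gives
$$\sum_j\big(|W_j^+|_{r_{j+1}}+|W_j^-|_{r_j}\big)\le CE.\tag{3.2}$$

**Step 3**: moving the pieces. The function
$$v_j':=v_j-\phi_{r_{j+1}}W_j^+-\phi_{r_j}W_j^-$$
is supported in $B_{2r_j}$ and equals $W_j^0$ on $B_{r_{j+1}}$. Put
$$v_j''(x):=(r_0/r_j)^{m-d}\,v_j'(r_jx/r_0).$$
This dilation preserves both the energy and the polynomial $W_j^0$. Hence $v_j''$ is supported in $B_{2r_0}$, equals $W_j^0$ on $B_{r_1}$, and satisfies $\mathcal R(v_j'')=\mathcal R(v_j')$.

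Define
$$\tilde v_j:=v_j''+\phi_{r_J}W_j^++\phi_{r_0}W_j^-,\qquad u:=\sum_j(\tilde v_j-v_j).$$
By (3.2), $\sum_j\mathcal R(\tilde v_j)\le\sum_j\mathcal R(v_j)+CE$. Since $f+u=f_0+\sum_j\tilde v_j$, estimate (3.1) proves iii). If $J=\infty$, the series converge in energy. By (1.2) they also converge in $L^1$, and uniformly when $m\ge d$.

On $\{2r_J<|x|<r_1\}$ we have $f_0=P_{r_0}$ and $\tilde v_j=W_j^0+W_j^-$. As $r_J\le2^Ms$ and $r_1\ge2^{-2M-1}R$, this proves ii).

Finally, $u$ vanishes outside $B_{R/2}$. If $s>0$, then $\tilde v_j=W_j=v_j$ on $B_{r_J}$. If $s=0$ and $m\ge d$, then $W_j^+(0)=0$, so $\tilde v_j(0)=v_j(0)$. This proves i). ∎

The second lemma measures the region that long empty annuli do not cover. Let $X\subseteq\mathbb R^d$ be finite with at least two points, let $\rho:=\operatorname{dist}(\cdot,X)$, and let $L\ge4$. We call $x\notin X$ *active* if, for every $y\in X$ with $|x-y|\le2\rho(x)$, there is $y'\in X$ with
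$$\rho(x)/L\le|y'-y|\le L\rho(x).$$

**Lemma 3.6.** *The set $\mathcal A$ of active points is bounded, and $\int_{\mathcal A}\rho^{-d}\le C\,\#X\,\log L$.*

*Proof.* We use the farthest point ordering [G]. Enumerate $X$ as $y_1,y_2,\dots$ so that $y_i$ maximizes the distance to the preceding points. Call this distance $t_i$, and set $t_1=\infty$. The $t_i$ are nonincreasing, and $\{y_1,\dots,y_i\}$ is $t_i$-separated. For every $t>0$, each point of $X$ lies within distance $t$ of some $y_i$ with $t_i>t$.

Consider the pairs $(y_j,t_i)$ with $i\ge2$, $j\le i$ and $|y_j-y_i|\le3t_i$. By separation there are at most $C\,\#X$ of them. We claim that for each active $x$ one of these pairs $(y,t)$ satisfies
$$|x-y|\le2\rho(x),\qquad t/(4L)\le\rho(x)\le2Lt.\tag{3.3}$$

Choose $y_j$ with $t_j>\rho(x)$ and $|x-y_j|\le2\rho(x)$. Since $x$ is active, there is $y'\in X$ such that $\sigma:=|y'-y_j|$ lies in $[\rho(x)/L,L\rho(x)]$. If $t_j\le4\sigma$, take the pair $(y_j,t_j)$.

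Otherwise choose $y_i$ with $t_i>\sigma/2$ and $|y_i-y'|\le\sigma/2$. Then $\sigma/2\le|y_i-y_j|\le3\sigma/2$. Since $t_j>4\sigma$, we must have $i>j$, and hence $t_i\le3\sigma/2$. The pair $(y_j,t_i)$ satisfies (3.3).

Under (3.3) we have $t/(4L)\le|x-y|\le4Lt$ and $\rho(x)^{-d}\le2^d|x-y|^{-d}$. So each pair accounts for a bounded set, and contributes at most $C\log L$ to the integral. ∎

### 3.2. Proof of the main result

*Proof of Theorem 3.2.* If $N=1$ we can take $g$ constant, so let $N\ge2$. In this proof, multiplicative constants may depend on $\gamma$, but exponents do not.

Let $X$ consist of all the points $x_i$, together with the points $x_i+r_ie_1$ for the averages. Then $2\le\#X\le2N$. Define $\rho$ and $\mathcal A$ as above, with $L:=2^{4M}$.

**Step 1**: clusters. For nonempty $K\subseteq X$, put $s_K:=\operatorname{diam}K$ and $R_K:=\operatorname{dist}(K,X\setminus K)$, with $R_X=\infty$. Call $K$ a *cluster* if $R_K\ge Ls_K$. For each cluster fix $a_K\in K$ and set
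$$\Omega_K:=\{4s_K<|x-a_K|<R_K/M\}.$$
This annulus does not meet $X$.

Two clusters are disjoint or nested. Otherwise we would have $0<R_K\le s_{K'}$ and $0<R_{K'}\le s_K$, which contradicts the definition. If $K\cap K'=\emptyset$, then $R_K,R_{K'}\le|a_K-a_{K'}|$. If $K'\subsetneq K$, then $R_{K'}\le s_K$, so $\Omega_{K'}\subseteq B_{2s_K}(a_K)$. In both cases $\Omega_K$ and $\Omega_{K'}$ are disjoint.

Given $f$, apply Lemma 3.5 on each $\Omega_K$ to obtain $u_K$, and set $\tilde f:=f+\sum_Ku_K$. Then
$$\mathcal R(\tilde f)\le(1+C/M)\mathcal R(f),\qquad\tilde f=f\ \text{ on }X\ \text{ if }m\ge d.\tag{3.4}$$
For $K\ne X$, Lemma 3.5 and (1.2) also give
$$\|u_K\|_{L^1}\le C(R_K/M)^m|D^mf|(\Omega_K).\tag{3.5}$$

**Step 2**: the local scale. Let $x\notin X\cup\mathcal A$. There is $y\in X$ with $|x-y|\le2\rho(x)$ such that no point of $X$ has distance from $y$ in $[\rho(x)/L,L\rho(x)]$. The set $K:=X\cap B_{\rho(x)/L}(y)$ satisfies
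$$s_K\le2\rho(x)/L,\qquad R_K\ge L\rho(x)/2.$$
So $K$ is a cluster, and $\rho(x)\le|x-a_K|\le3\rho(x)$. By Lemma 3.5 ii) and the choice of $L$, the function $\tilde f$ agrees with an element of $\mathcal P$ on $B_{\rho(x)/2}(x)$.

Singletons are clusters. Hence there is $\tau>0$, independent of $f$, such that $\tilde f$ agrees with an element of $\mathcal P$ on $B_{2\tau}(y)$ for each $y\in X$. We take $\tau$ smaller than all the $r_i$. Choose $\tau'\ge\tau$ with $\rho\le\tau'$ on $\mathcal A$, and put
$$\varrho:=\min\{\max\{\rho,\tau\},\tau'\}.$$
Then $\varrho\ge\rho$ on $\mathcal A$, and $\varrho\le r_i$ on $U_i$. For every $x\notin\mathcal A$, the function $\tilde f$ agrees with an element of $\mathcal P$ on $B_{\varrho(x)/2}(x)$.

Let $g$ be given by Theorem 2.1 for $\tilde f$ and $\varrho$. Then $\mathcal R(g)\le(1+C/M)\mathcal R(f)$.

**Step 3**: the subdivision. Let $\mathcal C$ be the family of cubes of the tiling that are contained in $\mathcal A$. By Lemma 3.6,
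$$\#\mathcal C\le M^C\int_{\mathcal A}\varrho^{-d}\le M^CN.$$
By Theorem 2.1 iii), $D^mg$ vanishes in a neighbourhood of every other cube. We cut each cube of $\mathcal C$ by its hyperplanes, which produces at most $M^C$ convex cells per cube.

The complement of these cubes can be divided into at most $C(\#\mathcal C+1)$ boxes, possibly unbounded. To see this, add to $\mathcal C$ the smallest $p$-adic cube containing any two members that lie in the same orthant. These are the branching nodes of a forest with $\#\mathcal C$ leaves, so we add at most $\#\mathcal C$ cubes. Each orthant, and each of the $p^d$ children of an added cube, contains at most one maximal member of the enlarged family. Removing that member leaves at most $2d$ boxes.

We obtain a subdivision $\mathcal T$ with at most $M^CN$ cells. It does not depend on $f$, and $g\in\mathcal S(\mathcal T)$.

**Step 4**: the measurements. Points of $X$ are not active. By Theorem 2.1 iii) and (3.4), $g$ has the same point measurements as $f$.

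Suppose that $\Omega_K$ meets $U_i$. The points $x_i$ and $x_i+r_ie_1$ cannot both lie in $K$, since then $U_i\subseteq B_{2s_K}(a_K)$. Thus $K\ne X$, and one of these points has distance at least $R_K$ from $a_K$. This forces $r_i\ge R_K/4$.

Since the $U_i$ are disjoint, Theorem 2.1 ii) and (3.5) give, with the sum on the left running over the averages,
$$\sum_ir_i^{d-m}|\nu_i(f-g)|\le C\int\varrho^{-m}|g-\tilde f|+C\sum_{K\neq X}R_K^{-m}\|u_K\|_{L^1}\le\frac CM\mathcal R(f).\tag{3.6}$$
For each average choose $b_i\in C_c^\infty(B_{r_i/\gamma}(x_i))$ with $\nu_i(b_i)=1$ and $\mathcal R(b_i)\le Cr_i^{d-m}$. The other measurements of $b_i$ vanish. Therefore $f':=\sum_i\nu_i(f-g)\,b_i$ satisfies
$$\nu(f)=\nu(g)+\nu(f'),\qquad\mathcal R(f')\le C\mathcal R(f)/M.$$

Repeat the construction with $f'$ in place of $f$, and continue in this way. The subdivision stays the same. For large $M$ we obtain $g_0,g_1,\ldots\in\mathcal S(\mathcal T)$ with
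$$\sum_k\mathcal R(g_k)\le(1+C/M)\mathcal R(f),\qquad\sum_k\nu(g_k)=\nu(f),$$
where the second identity follows from (3.6).

The image of $\mathcal S(\mathcal T)$ under $(D^m,\nu)$ is finite dimensional, hence closed. So one element of $\mathcal S(\mathcal T)$ has derivative $\sum_kD^mg_k$ and measurements $\nu(f)$. We conclude by taking $M=\lceil C/\varepsilon\rceil$ with $C$ large enough. ∎

## 4. Optimality and exposed points

The growth in $N$ in Theorem 3.2 cannot be improved. Indeed, $\nu$ maps $BV^m$ onto $\mathbb R^N$, so $\mathcal T$ must have at least $N/\dim\mathcal P$ cells.

The nuclear norm is also forced. The next statement applies to every other rotation invariant norm, after normalization. The mechanism was observed for the density problem in [AABU].

**Proposition 4.1.** *Let $|\cdot|'$ be a norm on symmetric $m$-tensors, different from the nuclear norm, with $|\xi^{\otimes m}|'=|\xi|^m$. Let $\mathcal R'$ be the corresponding energy. Then there are $\varepsilon>0$, an admissible family $\nu$ and $f\in BV^m$ such that every spline $g$ with $\nu(g)=\nu(f)$ satisfies $\mathcal R'(g)>(1+\varepsilon)\mathcal R'(f)$.*

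*Proof.* We have $|\cdot|'\le|\cdot|$, and $\mathcal R'=\mathcal R$ on splines. Choose $f\in C_c^\infty((0,1)^d)$ and $\varepsilon>0$ with $(1+\varepsilon)\mathcal R'(f)<\mathcal R(f)$. As measurements take the averages over the $n^d$ subcubes of side $1/n$.

If the claim fails for every $n$, there are splines $g_n$ with the same averages as $f$ and $\mathcal R(g_n)\le(1+\varepsilon)\mathcal R'(f)$. By the Poincaré inequality and Rellich's theorem, they are precompact in $L^1((0,1)^d)$ after subtracting elements of $\mathcal P$. The prescribed averages bound these polynomials and identify every limit as $f$. This contradicts lower semicontinuity. ∎

Finally, for general linear measurements there is no exact representer theorem with splines, even when $N=1$. It was shown in [ABC] that the cut cone $f^{\rm cone}(x):=(1-|x|)_+$ is extremal, and it was asked there whether it is exposed.

**Proposition 4.2.** *Let $m=2$. There is $k\in C_c^\infty(\mathbb R^d)$ such that $\int kf\le\mathcal R(f)$ for all $f\in BV^2$. Equality holds if and only if $f$ is the sum of an affine function and a nonnegative multiple of $f^{\rm cone}$.*

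*Proof.* With $e:=x/|x|$, choose a smooth compactly supported matrix field
$$\sigma=a(|x|)\,e\otimes e+b(|x|)(\mathrm{Id}-e\otimes e)$$
such that:

- $b=-1$ on $[0,1]$, and $|b|<1$ on $(1,\infty)$;
- $a(r)=-1+r^2$ near $0$, $a(1)=1$, and $|a(r)|<1$ for $r\notin\{0,1\}$.

Put $k:=\operatorname{div}\operatorname{div}\sigma$. The operator norm of $\sigma$ is at most $1$, so $\int kf=\int\sigma\cdot dD^2f\le\mathcal R(f)$. Equality holds for the cone, because
$$D^2f^{\rm cone}=-|x|^{-1}(\mathrm{Id}-e\otimes e)\,\mathcal L^d|_{B_1}+e\otimes e\,\mathcal H^{d-1}|_{\partial B_1}.$$

Conversely, suppose that equality holds. Then, $|D^2f|$-almost everywhere, the range of the density of $D^2f$ lies in the sum of the eigenspaces of $\sigma$ for the eigenvalues $\pm1$. Hence $D^2f=0$ outside $\overline B_1$, and $(D^2f)x=0$ in $B_1$.

After subtracting an affine function, $f=0$ outside $\overline B_1$. In $B_1$ the function $f-x\cdot\nabla f$ has zero derivative, so it equals a constant $c$. Thus $f-c$ is linear along almost every radius. Since $f\in W^{1,1}_{\rm loc}$, it is continuous across $\partial B_1$ on almost every ray. It follows that $f=cf^{\rm cone}$, and equality forces $c\ge0$. ∎
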